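\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gr}{\mathbb G}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ind}{ind}
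\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\CC}{CC}

\begin{document}

\title{Biduality for arbitrary subvarieties of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\def\thefootnote{\relax}
\footnote{\emph{AMS classification}: 14M15, 14N05, 17B08.}}

\begin{abstract}
Chaput extended projective duality to flag varieties $G/P$ with birational
Springer map, for subvarieties whose conormal bundle contains a generic
covector. We remove both hypotheses: every subvariety of every $G/P$ has a
canonical dual in the opposite flag variety, and biduality holds. We determine
which pairs of flag varieties admit a duality, and exactly when the dualities
given by flops are transitive. Finally, we show that the dual variety is the
leading term of a topological Radon transform.
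\end{abstract}

\section*{Introduction}

The hyperplanes tangent to a proper subvariety $X$ of a complex projective
space $\PP V$ fill out a variety $X^*\subset\PP V^*$. The classical biduality
theorem recovers $X$ as the dual of $X^*$. Thus duality is a bijection between
the proper subvarieties of $\PP V$ and those of $\PP V^*$. Here and below,
subvarieties are closed and irreducible.

Chaput \cite{Ch} found a version of this theorem for the flag varieties of a
complex semisimple group $G$. He says that $G/P$ and $G/Q$ \emph{allow duality}
if the Springer maps $T^*(G/P)\to\g$ and $T^*(G/Q)\to\g$ are birational onto the
closure of the same nilpotent orbit $\cO$. A subvariety $X\subset G/P$ is
\emph{suitable} if one of its conormal vectors maps into $\cO$. The conormal
variety of such an $X$ has a strict transform in $T^*(G/Q)$, whose projection is
the dual variety $X^Q$. His main result \cite[theorem 2.1]{Ch} says that this
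strict transform is the conormal variety of $X^Q$, so that $(X^Q)^R=X^R$, and in
particular $(X^Q)^P=X$.

Both hypotheses exclude natural examples. Many Schubert varieties are
unsuitable, and so are the Grassmannians of odd-dimensional isotropic subspaces
of a symplectic space. Their conormal varieties have no strict transform.
Moreover, outside type $A$ the Springer map need not be birational. The aim of
this article is to do without either hypothesis.

\medskip

The construction is as follows. Let $\Lambda_X\subset\g$ be the image of the
conormal variety of $X$. A general $x\in\Lambda_X$ has a \emph{contact locus},
the set of points at which $x$ is conormal to $X$. An $\mathfrak{sl}_2$-triple
through $x$ provides an antilinear automorphism $\tau_x$ of $\g$ which fixes $x$
and maps $G/P$ to the opposite flag variety $G/P^-$. Although $\tau_x$ is neither
unique nor holomorphic, the images of the contact loci sweep out a well-defined
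algebraic variety $X^\vee\subset G/P^-$. Theorem \ref{bidual} states that
\[
\Lambda_{X^\vee}=\Lambda_X\quad\text{and}\quad (X^\vee)^\vee=X
\qquad\text{for every $P$ and every $X\subset G/P$.}
\]
Whenever Chaput's dual $X^{P^-}$ is defined, it equals $X^\vee$.

Section \ref{sec-pairs} treats arbitrary pairs of flag varieties. A
$G$-equivariant bijection between the subvarieties of $G/P$ and those of $G/Q$
exists if and only if $P$ and $Q$ have conjugate Levi factors (theorem
\ref{range}). In that case every chain of stratified Mukai flops from $P$ to $Q$
gives such a bijection. It is independent of the chain if and only if
$N_G(L)/L$ is a reflection group, where $L$ is the Levi factor (theorem
\ref{transitive}). This condition always holds in Chaput's setting. Hence his
formula $(X^Q)^R=X^R$ extends to all subvarieties (corollary \ref{chaput}).

Section \ref{sec-radon} characterises $X^\vee$ without antilinear maps.
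Ernstr\"om \cite{Er} proved that in projective space the topological Radon
transform sends the local Euler obstruction of $X$ to that of $X^*$, up to a sign
and a constant. Theorem \ref{radon} extends this to all subvarieties of all flag
varieties. The main step is that $\tau_x$ acts on the cohomology of the Springer
fibre of $x$ as the longest element $w_0$ of the Weyl group. In particular, $w_0$
permutes the classes of the irreducible components up to sign. Section
\ref{sec-examples} computes some duals of unsuitable varieties.

\medskip

Several ideas come from earlier work. The description of a subvariety by
$\Lambda_X$ and components of Springer fibres is modelled on Steinberg's treatment
of Schubert cells \cite{St}. Flops and their chambers are taken from Namikawa
\cite{Na}, and the groups $N_G(L)/L$ were studied by Howlett \cite{Ho}. For
Kazhdan--Lusztig bases, the permutation property of $w_0$ is due to Mathas and
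Lusztig \cite{Ma,Lu}, and Losev and Bonnaf\'e \cite{Lo,Bo} constructed actions of
the cactus group on the Weyl group. Theorem \ref{longest} and proposition
\ref{cactus} are geometric counterparts of these results. In type $A$, the effect
of linear duality on components of Springer fibres is described in \cite{vL}.
Hyperk\"ahler rotation of nilpotent cones was used to compare involutions and
Springer sheaves by Chen and Nadler \cite{CN}; we obtain the rotation from
Kronheimer's theorem \cite{Kr}.

\medskip
\noindent\textbf{Further questions.} The following are not settled here.
\begin{itemize}
\item When $N_G(L)/L$ is not a reflection group, closed chains of flops act
non-trivially on subvarieties. Does this action factor through the quotient of
$N_G(L)/L$ by its reflection subgroup?
\item Is there a similar duality for conic Lagrangian subvarieties of other
symplectic resolutions?
\end{itemize}

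\tableofcontents

\section{Construction of the dual variety}

\subsection{Notation}

We may assume that $G$ is adjoint. Let $\cN\subset\g$ be the nilpotent cone,
$\Delta$ the set of simple roots and $W$ the Weyl group. For $J\subset\Delta$, let
$\cP_J$ be the variety of parabolic subalgebras of type $J$, that is, whose Levi
factor has simple roots $J$. Put $\cB=\cP_\emptyset$ and $\nu=\dim\cB$, and let
$\pi_J:\cB\to\cP_J$ be the projection. Let $w_J$ be the longest element of $W_J$.
The type opposite to $J$ is $J^*=-w_0(J)$. We write $\Sub(Y)$ for the set of
subvarieties of $Y$, and $\Irr(Y)$ for the set of its irreducible components.

Let $\fu(\fp)$ denote the nilradical of $\fp$. The Killing form identifies
$T^*\cP_J$ with $\{(\fp,x):x\in\fu(\fp)\}$. The Springer map
$t_J:T^*\cP_J\to\cN$ is the second projection, and we put $t=t_\emptyset$. The
Springer fibre $\cB_x=\{\fb:x\in\fb\}$ of $x\in\cN$ has pure dimension
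$d_x=\nu-\frac12\dim(G\cdot x)$, see \cite{Sp,St}.

\begin{defi}
Let $X\in\Sub(\cP_J)$.
\begin{itemize}
\item $N_X\subset T^*\cP_J$ is the closure of the conormal bundle of the smooth
locus of $X$, and $\Lambda_X=t_J(N_X)$. The latter is a closed irreducible cone.
\item $\cO_X$ is the nilpotent orbit such that
$\Lambda_X^\circ=\Lambda_X\cap\cO_X$ is open and dense in $\Lambda_X$.
\item The \emph{contact locus} of $x\in\Lambda_X^\circ$ is
$F_x(X)=\{\fp:(\fp,x)\in N_X\}$.
\end{itemize}
\end{defi}

Note that $X$ is the closure of the union of its contact loci.

A closed subset of $\cB$ is \emph{$J$-saturated} if it is a union of fibres of
$\pi_J$. Its irreducible components are then $J$-saturated too. For
$X\in\Sub(\cP_J)$ and $\widetilde X=\pi_J^{-1}(X)$, we have
$\Lambda_{\widetilde X}=\Lambda_X$ and $F_x(\widetilde X)=\pi_J^{-1}(F_x(X))$. We
therefore identify $\Sub(\cP_J)$ with the set of $J$-saturated subvarieties of
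$\cB$. A subvariety of $\cB$ is $J$-saturated if and only if all its contact loci
are.

\subsection{An involution on components of Springer fibres}

Let $x\in\cN$, and choose an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $e=x$ (the
zero triple if $x=0$). The corresponding image of $SU(2)$ lies in a maximal compact
subgroup $K$ of $G$. Let $\sigma$ be the antilinear involution of $\g$ which fixes
$\fk=\operatorname{Lie}K$. Then $\sigma(e)=-f$ and $\sigma(h)=-h$.

\begin{defi}\label{deftau}
For any such choices, set
$\tau_x=\exp\bigl(\tfrac{\pi}{2}\ad(f-e)\bigr)\circ\sigma$.
\end{defi}

A computation in $SL_2$ shows that $\tau_x(x)=x$, and that $\tau_x^2$ is the image
of $-1\in SL_2$. Since $\sigma(\fp)$ is opposite to $\fp$, the map $\tau_x$ sends
$\cP_J$ onto $\cP_{J^*}$. Being antilinear, it takes Zariski closed sets to Zariski
closed sets. Hence it permutes $\Irr(\cB_x)$.

\begin{lemm}\label{involution}
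The permutation $c_x$ of $\Irr(\cB_x)$ induced by $\tau_x$ is an involution, and it
does not depend on the choices. The family $c=(c_x)_{x\in\cN}$ is compatible with
all linear or antilinear isomorphisms of semisimple Lie algebras.
\end{lemm}

\begin{proof}
The element $\tau_x^2$ lies in the connected group $\exp(\mathbb C\ad h)$, which
preserves the line $\mathbb Cx$. This group preserves $\cB_x$, hence each of its
components. So $c_x^2=1$.

Let $Z^\circ$ be the identity component of the centraliser of $x$. It also preserves
each component of $\cB_x$, so it suffices to show that all choices of $\tau_x$ are
conjugate under $Z^\circ$. By Kostant's theorem this holds for the triples. Fix the
triple, and let $\sigma,\sigma'$ be two choices. By the Cartan decomposition,
$\sigma'=\exp(\ad y)\,\sigma\exp(-\ad y)$ for a unique $y\in i\fk$. Both involutions
commute with the image of $SU(2)$, so by uniqueness this image fixes $y$. Thus $y$
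centralises the triple, and $\exp(\ad y)\in Z^\circ$ conjugates one choice of
$\tau_x$ to the other.

Finally, a linear or antilinear isomorphism carries a choice $(e,h,f,\sigma)$ for
$x$ to a choice for the image of $x$.
\end{proof}

\subsection{Moving the contact loci}

Let $\Gamma(\g)$ be the group of $G$-equivariant families
$\gamma=(\gamma_x)_{x\in\cN}$, where $\gamma_x$ is a permutation of $\Irr(\cB_x)$.
We also apply $\gamma$ to unions of components. By lemma \ref{involution},
$c\in\Gamma(\g)$. The next lemma shows that equivariance is enough to make such a
family algebraic.

\begin{lemm}\label{family}
Let $\cO=G\cdot x$ be a nilpotent orbit, $Y$ an irreducible variety and
$\phi:Y\to\cO$ a morphism. Put $E=\{(y,\fb):\fb\in\cB_{\phi(y)}\}$, and let
$E'\in\Irr(E)$. Then $\dim E'=\dim Y+d_x$, and every fibre $E'_y$ is a non-empty
union of components of $\cB_{\phi(y)}$. For $\gamma\in\Gamma(\g)$, there is a unique
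$\gamma E'\in\Irr(E)$ such that $(\gamma E')_y=\gamma(E'_y)$ for all $y\in Y$.
\end{lemm}

\begin{proof}
Let $Z$ be the centraliser of $x$, and consider
\[
G\times^Z\coprod_{C\in\Irr(\cB_x)}C\ \longrightarrow\
G\times^Z\Irr(\cB_x)\ \longrightarrow\ \cO .
\]
The second map is a finite \'etale cover, of which $\gamma$ is an automorphism. The
first is an \'etale locally trivial fibration with irreducible fibres of dimension
$d_x$. Let $\widehat E\to\widehat Y\to Y$ be the pull-back by $\phi$. The components
of $\widehat E$ are the preimages of the components of $\widehat Y$, and each of the
latter maps onto $Y$.

The map $\widehat E\to E$ is finite and surjective. The images of the components of
$\widehat E$ all have dimension $\dim Y+d_x$, and they have distinct fibres over a
general $y$. So $\Irr(E)$ is in bijection with $\Irr(\widehat Y)$, and we let
$\gamma$ act through $\widehat Y$.
\end{proof}

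\begin{prop}\label{action}
Let $X\in\Sub(\cB)$.
\begin{enumerate}
\item The variety $t^{-1}(\Lambda_X)$ has dimension $\nu$. Its components of this
dimension are the $N_Y$ with $\Lambda_Y\subset\Lambda_X$.
\item We have $\dim\Lambda_X=\frac12\dim\cO_X$, and each contact locus $F_x(X)$ is a
union of components of $\cB_x$.
\item For $\gamma\in\Gamma(\g)$, there is a unique $\gamma X\in\Sub(\cB)$ such that
$\Lambda_{\gamma X}=\Lambda_X$ and $F_x(\gamma X)=\gamma(F_x(X))$ for all
$x\in\Lambda_X^\circ$.
\end{enumerate}
This defines an action of $\Gamma(\g)$ on $\Sub(\cB)$ which commutes with $G$.
\end{prop}

\begin{proof}
Let $\omega$ be the symplectic form of $T^*\cB$. We use three standard facts
\cite[sections 1.3 and 3.3]{CG}. A subvariety of an isotropic variety is isotropic.
A conic Lagrangian subvariety of $T^*\cB$ is the conormal variety of its projection.
The Steinberg variety $\mathcal Z=T^*\cB\times_{\cN}T^*\cB$ is isotropic for
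$\mathrm{pr}_1^*\omega-\mathrm{pr}_2^*\omega$.

On each component of $\mathcal Z\cap(N_X\times T^*\cB)$, the form
$\mathrm{pr}_1^*\omega$ vanishes generically, hence so does $\mathrm{pr}_2^*\omega$.
The second projection of this variety is $t^{-1}(\Lambda_X)$, which is therefore
isotropic by generic smoothness. It is conic and contains $N_X$. This proves (1).

Now apply lemma \ref{family} to the inclusion $\Lambda_X^\circ\to\cO_X$, so that
$E=t^{-1}(\Lambda_X^\circ)$. By (1), $E'=N_X\cap E$ is a component of $E$. Hence
$\nu=\dim\Lambda_X+d_x$, and (2) follows. The closure of $\gamma E'$ also has
dimension $\nu$, so by (1) it is the conormal variety of a subvariety $\gamma X$,
which has the required properties. Uniqueness and the last assertion hold because a
subvariety is determined by its contact loci.
\end{proof}

\subsection{The general biduality theorem}

\begin{theo}[Biduality]\label{bidual}
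Let $J\subset\Delta$ be arbitrary, and let $X$ be any subvariety of $\cP_J$. There is
a unique subvariety $X^\vee\subset\cP_{J^*}$ such that
\[
\Lambda_{X^\vee}=\Lambda_X
\qquad\text{and}\qquad
F_x(X^\vee)=\tau_x(F_x(X))
\]
for all $x\in\Lambda_X^\circ$ and all choices of $\tau_x$. We have $(X^\vee)^\vee=X$,
and $(gX)^\vee=gX^\vee$ for $g\in G$.
\end{theo}

\begin{proof}
Put $\widetilde X=\pi_J^{-1}(X)$. The contact loci of $c\widetilde X$ are the sets
\[
\tau_x\bigl(\pi_J^{-1}F_x(X)\bigr)=\pi_{J^*}^{-1}\bigl(\tau_xF_x(X)\bigr).
\]
So $c\widetilde X$ is $J^*$-saturated, and we set $X^\vee=\pi_{J^*}(c\widetilde X)$.
All the assertions follow from proposition \ref{action} and from $c^2=1$.
\end{proof}

The following remark shows that this duality, like all those constructed below,
extends the one in \cite{Ch}.

\begin{prop}\label{compare}
Assume that $G/P$ and $G/Q$ allow duality, and that $X\subset G/P$ is suitable. If
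$Y\in\Sub(G/Q)$ satisfies $\Lambda_Y=\Lambda_X$, then $Y$ is Chaput's dual variety
$X^Q$.
\end{prop}

\begin{proof}
Suitability means that $\cO_X$ is the dense orbit in the image of the two Springer
maps. Both maps are bijective over this orbit. Hence $N_X$ and $N_Y$ are the closures
of the two preimages of $\Lambda_X^\circ$, and $N_Y$ is the strict transform of
$N_X$.
\end{proof}

\section{Duality for other pairs of flag varieties}\label{sec-pairs}

\subsection{Duality along a fibration}

Let $I\subset\Delta$, and let $\g_I$ be the semisimple Lie algebra with simple roots
$I$. For $\fr\in\cP_I$, the quotient $\fr/\rad\fr$ is identified with $\g_I$ up to an
inner automorphism. If $x\in\fr$ is nilpotent, let $x_\fr$ be its image in this
quotient. The fibre of $\pi_I:\cB_x\to\cP_I$ over $\fr$ is the Springer fibre of
$x_\fr$. For $C\subset\cB_x$, put $C_\fr=C\cap\pi_I^{-1}(\fr)$.

\begin{lemm}\label{induction}
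There is a homomorphism $\ind_I:\Gamma(\g_I)\to\Gamma(\g)$ characterised as follows.
For $C\in\Irr(\cB_x)$, the component $C'=\ind_I(\gamma)(C)$ satisfies
$\pi_I(C')=\pi_I(C)$, and $C'_\fr=\gamma(C_\fr)$ for general $\fr\in\pi_I(C)$.

If $J\subset I$ and $\ind_J^I:\Gamma(\g_J)\to\Gamma(\g_I)$ is the analogous map, then
$\ind_I\circ\ind_J^I=\ind_J$.
\end{lemm}

\begin{proof}
Choose a dense open subset $Y\subset\pi_I(C)$ over which $G\to\cP_I$ has a section,
and on which the orbit of $x_\fr$ is constant. Then $\fr\mapsto x_\fr$ is a morphism
from $Y$ to a nilpotent orbit of $\g_I$. Lemma \ref{family} applies, with
$E=\cB_x\cap\pi_I^{-1}(Y)$ and $E'=C\cap E$. The closure $C'$ of $\gamma E'$ has
dimension $\dim C=d_x$, so it is a component of $\cB_x$. The stated property
determines $C'$. It also shows that the construction is $G$-equivariant and
multiplicative in $\gamma$.

Now let $\gamma\in\Gamma(\g_J)$, $C'=\ind_I(\ind_J^I\gamma)(C)$ and
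$C''=\ind_J(\gamma)(C)$. Take $\fr$ general in $\pi_I(C)$, and $\fq$ general in a
component of $\pi_J(C_\fr)$. The definition, applied to each component of $C_\fr$,
gives $C'_\fq=\gamma(C_\fq)$. Thus $C'$ and $C''$ have the same fibres over a dense
subset of $\pi_J(C'')$. These fibres are dense in $C''$, so $C''\subset C'$, and
equality follows.
\end{proof}

Put $c_I=\ind_I(c)$, and let $\theta_I=-w_I$ be the opposition involution of $I$.

\begin{prop}\label{cactus}
The maps $c_I:\Sub(\cB)\to\Sub(\cB)$ commute with $G$ and preserve $\Lambda_X$.
Moreover:
\begin{enumerate}
\item $c_I^2=1$ and $\pi_I(c_IX)=\pi_I(X)$. For $J\subset I$, the map $c_I$ restricts
to a bijection $\Sub(\cP_J)\to\Sub(\cP_{\theta_I(J)})$. It is the identity on
$\Sub(\cP_I)$.
\item $c_Ic_J=c_{\theta_I(J)}c_I$ for $J\subset I$.
\item $c_{I\cup I'}=c_Ic_{I'}=c_{I'}c_I$ if $I$ and $I'$ are orthogonal.
\end{enumerate}
\end{prop}

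In other words, the cactus group of $W$ acts on the set of all subvarieties of $\cB$.

\begin{proof}
It suffices to argue with components of Springer fibres. Point (1) follows from lemma
\ref{induction}, because $c\in\Gamma(\g_I)$ is an involution which exchanges
$J$-saturated and $\theta_I(J)$-saturated components.

By the second part of that lemma, we may assume $I=\Delta$ in (2). For $\fr\in\cP_J$
containing $x$, put $\fr'=\tau_x(\fr)\in\cP_{J^*}$. Then $\tau_x$ induces an
antilinear isomorphism $\fr/\rad\fr\to\fr'/\rad\fr'$ which sends $x_\fr$ to
$x_{\fr'}$. By lemma \ref{involution}, $\tau_x(c_JC)=c_{J^*}(\tau_xC)$, which is (2).

In (3) we may likewise assume $\g=\g_I\times\g_{I'}$. Components of Springer fibres
are then products, and $\tau_x$ can be chosen factor by factor.
\end{proof}

\subsection{Chains of flops}\label{chambers}

\begin{defi}
A \emph{flop} $J\to J'$ is given by $I=J\cup\{\alpha\}$ such that $J'=\theta_I(J)$ is
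different from $J$. It acts on subvarieties by the bijection
$c_I:\Sub(\cP_J)\to\Sub(\cP_{J'})$.
\end{defi}

In the connected component of $I$ containing $\alpha$, this is one of the fundamental
cases of \cite{Ch}, of type $A$, $D$ or $E_6$.

We recall the standard description of flops by chambers. Let $L$ be the Levi subgroup
with simple roots $J$, and let $\mathfrak a$ be the real span of the cocharacters of
its centre. The roots which do not vanish on $\mathfrak a$ cut it into chambers. These
correspond to the parabolic subgroups with Levi factor $L$, so each chamber has a
type. The walls of a chamber of type $J'$ correspond to the sets
$I=J'\cup\{\alpha\}$ with $\alpha\notin J'$, and the chamber across such a wall has
type $\theta_I(J')$.

The group $W(L)=N_G(L)/L$ acts on $\mathfrak a$. It acts freely on the chambers, and
two chambers have the same type if and only if they lie in the same orbit. By
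freeness, the mirror of a reflection of $W(L)$ is one of the root hyperplanes. Two
adjacent chambers have the same type if and only if their common wall lies in a
mirror. Indeed, if the two parabolic subgroups are conjugate, then they are conjugate
in the parabolic subgroup of the wall, hence by an element of $N_G(L)$ which fixes the
wall pointwise.

Fix a chamber of type $J$, and let $D$ be the component of the complement of the
mirrors which contains it. Then $D$ is convex, and \emph{chains of flops starting from
$J$ correspond to galleries in $D$ starting from the fixed chamber}. The subgroup of
$W(L)$ generated by reflections is simply transitive on the components of the
complement of the mirrors. So the type of every chamber occurs in $D$. Moreover $W(L)$
is a reflection group if and only if the stabiliser $W_D$ of $D$ is trivial.

\begin{theo}\label{range}
For $J,J'\subset\Delta$, the following are equivalent.
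\begin{enumerate}
\item The Levi subgroups of types $J$ and $J'$ are conjugate.
\item There is a chain of flops from $J$ to $J'$.
\item There is a $G$-equivariant bijection $\Sub(\cP_J)\to\Sub(\cP_{J'})$ which
preserves $\Lambda_X$.
\item There is a $G$-equivariant bijection $\Sub(\cP_J)\to\Sub(\cP_{J'})$.
\end{enumerate}
\end{theo}

\begin{proof}
We have just seen the classical implication (1)$\Rightarrow$(2). Proposition
\ref{cactus} gives (2)$\Rightarrow$(3), and (3)$\Rightarrow$(4) is clear.

Assume (4), and let $\chi_J$ be the character of $W$ acting on $W/W_J$. The
subvarieties of $\cP_J$ which are stable under a parabolic subgroup of type $I$ are
the closures of its orbits. Their number is
$|W_I\backslash W/W_J|=\langle\chi_I,\chi_J\rangle$. Hence
$\langle\chi_I,\chi_J-\chi_{J'}\rangle=0$ for all $I$. Taking $I=J$ and $I=J'$ gives
$\chi_J=\chi_{J'}$.

So a Coxeter element of $W_J$ is conjugate into $W_{J'}$. Its fixed space is
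$\mathfrak a$, which therefore contains a conjugate of the space $\mathfrak a'$
attached to $J'$. By symmetry $\mathfrak a$ and $\mathfrak a'$ are conjugate, and so
are their centralisers.
\end{proof}

\subsection{Transitivity}

\begin{theo}\label{transitive}
Let $L$ be the Levi subgroup of type $J$. The following are equivalent.
\begin{enumerate}
\item For every $X\in\Sub(\cP_J)$, the image of $X$ under a chain of flops depends only
on the end of the chain.
\item The same holds when $X$ is a point.
\item $W(L)$ acts on $\mathfrak a$ as a reflection group.
\end{enumerate}
These conditions hold if the Springer map $t_J$ is birational onto its image.
\end{theo}

The conditions can fail. For $GL_3\times GL_1\subset SO_8$, the group $W(L)$ is
$\{\pm1\}$ acting on a plane. In that case no transitive system of dualities is
compatible with all flops, even for points.

\begin{proof}
Since flops are invertible, (1) and (2) say that closed chains act trivially, on
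subvarieties and on points respectively. Clearly (1) implies (2).

Assume (3), so that $W_D=1$. A closed chain then corresponds to a closed gallery in
$D$. The complement in the convex open set $D$ of the faces of codimension at least
three is simply connected. Hence it suffices to treat the gallery which goes once
around a face of codimension two contained in $D$. Let $M\supset L$ be the Levi
subgroup which centralises this face. The group $N_M(L)/L$ fixes the face, so it lies
in $W_D$ and is trivial.

By proposition \ref{cactus} (1) and (3), a flop defined by $I=J'\cup\{\alpha\}$ acts
on $\Sub(\cP_{J'})$ as $c_{I'}$, for any union $I'$ of connected components of $I$
which contains $\alpha$. There are now two cases.

Suppose that two simple factors of $M$ are not contained in $L$, and let $I_1,I_2$ be
the corresponding components of the type of the face. The gallery then acts as
$(c_{I_1}c_{I_2})^2=1$.

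Otherwise exactly one simple factor is not contained in $L$. It has type $A$, by lemma
\ref{ranktwo} below. By lemma \ref{induction}, the action of the gallery is induced
from this factor, and it is trivial by lemma \ref{hexagon}. This proves (1).

If (3) fails, lemma \ref{deck} shows that (2) fails and that $t_J$ is not birational.
\end{proof}

\begin{lemm}\label{ranktwo}
Let $M$ be a simple group, and $L$ a Levi subgroup whose centre has dimension two. If
$N_M(L)=L$, then $M$ has type $A$.
\end{lemm}

\begin{proof}
The Weyl group of $M$ cannot contain $-1$. So it remains to exclude $D_n$ with
$n\geq5$ odd, and $E_6$.

In $SO_{2n}$ we have $L=GL_a\times GL_b\times SO_{2m}$, with $m=0$ or $m\geq2$. If
$m\geq2$, change the signs of the first $a$ coordinates, and also of the last one when
$a$ is odd. If $m=0$, one of $a,b$ is even, and we change the signs in that block. In
both cases we get a non-trivial element of $N_M(L)/L$.

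In $E_6$ there are five conjugacy classes of such $L$, of types $D_4$, $A_3+A_1$,
$A_2+2A_1$, $2A_2$ and $A_4$. Each is obtained from a subdiagram $I$ by deleting a
vertex fixed by $\theta_I$. Take $I$ of type $D_5$ for the first three, $A_5$ for the
fourth, and $A_4+A_1$ for the last. Then $w_I$ gives a non-trivial element of
$N_M(L)/L$.
\end{proof}

\begin{lemm}\label{hexagon}
Let $\g=\mathfrak{sl}(V)$, and let $\cP_J$ be a variety of flags
$0\subset V_1\subset V_2\subset V$. Every closed chain of flops starting from $J$ fixes
each $J$-saturated component of each $\cB_x$.
\end{lemm}

\begin{proof}
Put $a=\dim V_1$ and $b=\dim V_2/V_1$. A $J$-saturated component of $\cB_x$ is the
preimage of a component of
\[
t_J^{-1}(x)=\{(V_1,V_2):\ \im x\subset V_2\subset\ker x^2,\quad
xV_2\subset V_1\subset V_2\cap\ker x\}.
\]
Let $u$ be the rank of $x$ on $V_2$, and $v$ its rank on $V/V_1$.

Fixing $u$ amounts to fixing the dimension of the intersection of $V_2/\im x$ with the
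subspace $(\ker x+\im x)/\im x$ of $\ker x^2/\im x$. Such subspaces $V_2$ form an
irreducible variety. Given $V_2$, the quotient $V_1/xV_2$ is any subspace of dimension
$a-u$ in $(V_2\cap\ker x)/xV_2$, a space of dimension $a+b-2u$. So each non-empty level
set of $u$ is irreducible, and distinct components have distinct generic values of $u$.

Let $k=\dim(\im x\cap\ker x)$. The space $(V_2\cap\ker x)/xV_2$ contains
$(\im x\cap\ker x)/xV_2$, of dimension $k-u$. Thus, at a general point of a level set,
$\dim(V_1\cap\im x)=u+\max(0,k-b)$. This means that
\[
u+v=\rk x-\max(0,k-b).
\]
The right-hand side does not depend on the component. Hence the total order of the
components by increasing $u$ is also the order by decreasing $v$.

By lemma \ref{induction}, a flop preserves either the set of subspaces $V_2$ which occur
in a component, or the set of subspaces $V_1$. So it preserves the generic value of $u$
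or that of $v$, and in both cases it preserves the order. A closed chain therefore
induces an increasing permutation of a finite totally ordered set, which is the
identity.
\end{proof}

\begin{lemm}\label{deck}
If $W_D\neq1$, then $t_J$ is not birational onto its image, and some closed chain of
flops does not fix the subvarieties $\{\fp\}\subset\cP_J$.
\end{lemm}

\begin{proof}
Consider adjacent chambers in $D$, with parabolic subgroups $P$ and $Q$. Let $M$ be the
Levi subgroup of their common wall, and $I$ its type. Namikawa shows that the Springer
maps of the two corresponding flag varieties of $\g_I$ are birational onto the closure
of one orbit $o$, and that the complements of the preimages of $o$ have codimension at
least two \cite[proposition 5.1]{Na}. Hence
\[
\Omega=\{(\fr,x):\fr\in\cP_I,\ x\in\fr\cap\cN,\ x_\fr\in o\}
\]
is an open subset of both $T^*(G/P)$ and $T^*(G/Q)$, with complements of codimension at
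least two. This is the stratified Mukai flop.

The preimages of the Richardson orbit are the open $G$-orbits, so they lie in $\Omega$.
For $x$ in the Richardson orbit, the saturated components of $\cB_x$ correspond to the
points above $x$ in $T^*(G/P)$, respectively $T^*(G/Q)$. Since $c_I$ preserves $\fr$, it
acts on these points as the Mukai flop does.

A character $\chi$ of $L$ defines line bundles $\mathcal L_P(\chi)$ and
$\mathcal L_Q(\chi)$ on the two cotangent bundles. We claim that they agree in
$\operatorname{Pic}(\Omega)\otimes\Q$. For characters of $M$, both come from $\cP_I$. It
remains to treat the determinant of the action of $L$ on
$\fu(\fp)\cap\operatorname{Lie}M$. For $y\in o$, let $\fp_y,\fq_y\subset\g_I$ be the
unique parabolic subalgebras of the two types whose nilradicals contain $y$. Our two
bundles are induced by the equivariant line bundles on $o$ with fibres
\[
\det\fu(\fp_y)\qquad\text{and}\qquad(\det\fu(\fq_y))^{-1}.
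\]
By uniqueness, $\tau_y(\fp_y)=\fq_y$. With the notation of definition \ref{deftau},
applied to $\g_I$, the antilinear map $\tau_y$ commutes with the stabiliser of $y$ in
$K$. This group therefore acts on the two fibres by the same character. It is a maximal
compact subgroup of the centraliser of $y$, so the claim follows.

Now let $1\neq w\in W_D$, and choose a gallery in $D$ from the fixed chamber $P$ to its
image by $w$. It gives a closed chain. The composite $\mu$ of the Mukai flops is a
$G$-equivariant birational self-map of $T^*\cP_J$, an isomorphism in codimension one,
with $t_J\circ\mu=t_J$. By the claim it transforms $\mathcal L_P(\chi)$ into
$\mathcal L_P(w^{-1}\chi)$ in the rational Picard group. Hence $\mu$ is not the identity.
So on the open orbit, $\mu(\fp,x)=(\fp',x)$ with $\fp'\neq\fp$. Thus $t_J$ is not
birational, and the image of $\{\fp\}$ under the chain contains $\fp'$.
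\end{proof}

When the conditions of theorem \ref{transitive} hold, we write $X^Q$ for the image of
$X\subset G/P$ under any chain of flops from the type of $P$ to that of $Q$.

\begin{coro}\label{chaput}
Assume that $G/P$, $G/Q$ and $G/R$ allow duality. Then $X^Q$ is defined for every
subvariety $X\subset G/P$, and
\[
\Lambda_{X^Q}=\Lambda_X,\qquad (X^Q)^R=X^R,\qquad (X^Q)^P=X.
\]
If $X$ is suitable, then $X^Q$ is the dual variety of \cite{Ch}.
\end{coro}

\begin{proof}
Any two Springer resolutions of the same orbit closure are joined by a chain of flops
\cite[theorem 6.1]{Na}. Apply theorem \ref{transitive} and proposition \ref{compare}.
\end{proof}

In the fundamental cases, $X^Q=X^\vee$. In general the two dualities may differ on
unsuitable varieties. For the full flag variety of $SL_3$ we have $X^B=X$, whereas
$\vee$ exchanges preimages of curves in $\PP^2$ with preimages of their duals.

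\section{Dual varieties and the Radon transform}\label{sec-radon}

\subsection{Rotating the nilpotent cone}

Fix a maximal compact subgroup $K$, with conjugation $\sigma$, and an invariant scalar
product on $\fk$. Nahm's equations for $A=(A_1,A_2,A_3):[0,\infty)\to\fk^3$ are
\[
A_1'=-[A_2,A_3],\qquad A_2'=-[A_3,A_1],\qquad A_3'=-[A_1,A_2].
\]
Call $\rho\in\fk^3$ an $\mathfrak{su}(2)$-triple if $[\rho_1,\rho_2]=\rho_3$, together
with the cyclic permutations of this relation. Then $\rho/(1+s)$ is a solution. The
$K$-classes of such triples correspond bijectively to nilpotent orbits, through
$\rho\mapsto\rho_2+i\rho_3$. We use the following result; see \cite[theorem 1]{Kr} and
the reformulation in \cite[theorem 3.7]{SV2}.

\begin{theo}[Kronheimer]\label{kronheimer}
The map $A\mapsto A_2(0)+iA_3(0)$ is a bijection from the set of solutions such that
$sA(s)$ tends to a $K$-conjugate of $\rho$ as $s\to\infty$, onto the orbit of
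$\rho_2+i\rho_3$.
\end{theo}

We need to know that the resulting rotations are continuous across different orbits.

\begin{lemm}\label{rotation}
There is a continuous family of maps $\Phi_\theta:\cN\to\cN$, $0\leq\theta\leq\pi$,
preserving each orbit, with $\Phi_0=\mathrm{id}$ and $\Phi_\pi=\sigma$. It can be chosen
so that
\[
\Phi_\theta(e)=\exp\bigl(\tfrac\theta2\ad(e-f)\bigr)e
\]
for every $\mathfrak{sl}_2$-triple $(e,h,f)$ with $\sigma(e)=-f$.
\end{lemm}

\begin{proof}
Let $\cM\subset\fk^3$ be the set of initial values of solutions which tend to $0$, and
put $p(A)=A_2+iA_3$. We first show that $p:\cM\to\cN$ is a homeomorphism.

The equations read $A'=-\nabla\psi(A)$, where $\psi(A)=\langle A_1,[A_2,A_3]\rangle$.
They imply $(|A_j|^2)'=-2\psi(A)$ for each $j$, and $p(A)'=[-iA_1,p(A)]$. Along a
solution which tends to $0$, the function $\psi$ decreases to $0$. So the three norms
$|A_j|$ are equal and non-increasing. Moreover $p(A)$ stays in one orbit, so it is
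nilpotent.

These bounds and properties pass to limits. Thus a solution starting in
$\overline{\cM}$ exists for all $s\geq0$, has equal non-increasing norms, and has $p(A)$
nilpotent. As a bounded gradient trajectory, it accumulates at a critical point of
$\psi$, that is, at a commuting triple. There $p(A)$ is both semisimple and nilpotent, so
the triple is zero. Hence the solution tends to $0$, and $\cM$ is closed. The equality of
the norms now shows that $p:\cM\to\cN$ is proper.

By Dini's theorem there is $T$ such that $|A(T)|\leq\frac12$ whenever $A(0)\in\cM$ and
$|A(0)|\leq1$. Since $\lambda A(\lambda s)$ is again a solution for $\lambda>0$,
induction gives $|A((2^k-1)T)|\leq2^{-k}$. So $sA(s)$ is bounded. As a function of
$\log s$, it is a trajectory of the gradient of the polynomial $\frac12|A|^2-\psi(A)$. By
\L ojasiewicz's theorem it converges to a critical point, that is, to an
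$\mathfrak{su}(2)$-triple. Theorem \ref{kronheimer} now shows that $p:\cM\to\cN$ is
bijective. Being proper, it is a homeomorphism.

The rotation
\[
r_\theta(A)=(\cos\theta\,A_1-\sin\theta\,A_3,\ A_2,\ \sin\theta\,A_1+\cos\theta\,A_3)
\]
preserves the equations, hence also $\cM$. Put $\Phi_\theta=p\circ r_\theta\circ p^{-1}$.
Then $\Phi_\pi=\sigma$. For an $\mathfrak{su}(2)$-triple we have
$r_\theta(\rho)=\exp(\theta\ad\rho_2)\rho$, so $\Phi_\theta$ preserves orbits by theorem
\ref{kronheimer}. The same identity gives the last assertion, because $p^{-1}(e)$ is the
triple $\bigl(\frac h{2i},\frac{e-f}2,\frac{e+f}{2i}\bigr)$.
\end{proof}

\subsection{The action of the longest element}

Let $\cS=Rt_*\Q$ be the Springer sheaf on $\cN$; its stalk cohomology at $x$ is
$H^*(\cB_x,\Q)$. The Springer action is an isomorphism
$\Q[W]\simeq\operatorname{End}(\cS)$, see \cite{BM}. We normalise it so that on
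$H^*(\cB_0)=H^*(\cB)$ it is induced by the right action of $W$ on $\cB=K/T_K$, where
$T_K$ is a maximal torus of $K$. This is the regular representation. So an endomorphism
of $\cS$ is determined by its action on $H^*(\cB)$.

\begin{theo}\label{longest}
For every $x\in\cN$, the map $\tau_x$ acts on $H^*(\cB_x,\Q)$ as $w_0$. In particular, in
top homology,
\[
w_0[C]=(-1)^{d_x}[c_x(C)]\qquad\text{for all }C\in\Irr(\cB_x).
\]
\end{theo}

\begin{proof}
Let $(e,h,f)$ and $\sigma$ define $\tau_x$, and let $\Phi:\cN\times[0,\pi]\to\cN$ be given
by lemma \ref{rotation}. The cohomology sheaves of $\cS$ are locally constant on orbits,
so those of $\Phi^*\cS$ are constant on each $\{y\}\times[0,\pi]$. Let $\mathrm{pr}$ be the
projection to $\cN$. By proper base change, the adjunction map
$\mathrm{pr}^*R\mathrm{pr}_*\Phi^*\cS\to\Phi^*\cS$ is an isomorphism. Restricting to the two
ends, we get an isomorphism $\cS\to\sigma^*\cS$. On the stalk at $y$, it is parallel
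transport along the path $\Phi_\theta(y)$.

On the other hand, $(\fb,y)\mapsto(\sigma\fb,\sigma y)$ is a homeomorphism of $T^*\cB$
covering $\sigma$. It gives an isomorphism $\sigma^*\cS\to\cS$. Let
$\epsilon\in\operatorname{End}(\cS)$ be the composite of the two isomorphisms.

At $y=0$ the path is constant, so $\epsilon$ acts on $H^*(\cB)$ as $\sigma$. Now $\sigma$
commutes with $K$, and sends a Borel subalgebra normalised by $T_K$ to its opposite. So it
acts on $K/T_K$ as right multiplication by $w_0$. Hence $\epsilon=w_0$.

At $y=e$ the path is $g_\theta e$, with $g_\theta=\exp(\frac\theta2\ad(e-f))$. Parallel
transport along it is $(g_\pi^{-1})^*$. Thus $\epsilon$ acts on $H^*(\cB_x)$ as
$(g_\pi^{-1}\sigma)^*=\tau_x^*$. The last formula follows, since an antiholomorphic map
multiplies the orientation of $C$ by $(-1)^{d_x}$.
\end{proof}

\subsection{Euler obstructions}

MacPherson's local Euler obstructions $\Eu_X$, for $X\in\Sub(\cP_J)$, form a basis of the
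group of constructible functions on $\cP_J$. The characteristic cycle is the additive map
defined by $\CC(\Eu_X)=(-1)^{\dim X}[N_X]$. The Radon transform of a constructible function
$\varphi$ is the function on $\cP_{J^*}$ given by the Euler integral
\[
(\cR\varphi)(\fq)=\int_{\{\fp\text{ opposite to }\fq\}}\varphi\;d\chi .
\]

\begin{theo}\label{radon}
For every $X\in\Sub(\cP_J)$, there are integers $m_Y$ such that
\[
\cR(\Eu_X)=(-1)^{\dim X+\dim X^\vee+\dim\Lambda_X}\Eu_{X^\vee}
+\sum_{\Lambda_Y\subset\Lambda_X\setminus\cO_X}m_Y\Eu_Y .
\]
\end{theo}

Thus $X^\vee$ is the only variety occurring in $\cR(\Eu_X)$ whose orbit is $\cO_X$. For a
proper subvariety of projective space, the last sum is a constant function, and we recover
the result of \cite{Er} quoted in the introduction.

\begin{proof}
Let $\fb'\subset\fq$ be a Borel subalgebra. The variety of Borel subalgebras opposite to
$\fb'$ is fibred in affine spaces over the variety of $\fp$ opposite to $\fq$. So $\cR$
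commutes with pull-back to $\cB$. Euler obstructions do too, and the dimensions of $X$ and
$X^\vee$ increase by the same amount. We may therefore assume $J=\emptyset$.

Let $H=H^{BM}_{2\nu}(t^{-1}(\Lambda_X),\Q)$. By proposition \ref{action}, the classes $[N_Y]$
with $\Lambda_Y\subset\Lambda_X$ form a basis of $H$. Since $H$ is dual to
$H_c^{2\nu}(\Lambda_X,\cS)$, it carries the Springer action.

For a simple root $\alpha$, put $\cR_\alpha=\pi_{\{\alpha\}}^*\pi_{\{\alpha\}*}-1$. It is
known that
\[
\CC(\cR_\alpha\varphi)=-s_\alpha\cdot\CC(\varphi);
\]
see \cite{Gi} and \cite[theorem 9.1]{SV1}. (The Springer action is convolution with cycles
on the Steinberg variety \cite[sections 3.4 and 8.6]{CG}. The element $s_\alpha-1$ is the
conormal bundle of $\cB\times_{\cP_{\{\alpha\}}}\cB$, and convolution with it corresponds to
$-\pi_{\{\alpha\}}^*\pi_{\{\alpha\}*}$.) By the Bruhat decomposition, $\cR$ is the product of
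the $\cR_\alpha$ along a reduced expression of $w_0$. Hence
\begin{equation}\label{cc}
\CC(\cR\Eu_X)=(-1)^{\nu+\dim X}\,w_0[N_X]\in H .
\end{equation}

Let $U$ be the smooth locus of $\Lambda_X^\circ$, and $d=d_x$ for $x\in U$. Since
$t^{-1}(U)\to U$ is a fibre bundle, $H^{BM}_{2\nu}(t^{-1}(U),\Q)$ is the space of sections
over $U$ of the local system $x\mapsto H_{2d}(\cB_x,\Q)$. The restriction from $H$ to this
space is $W$-equivariant. If $\Lambda_Y=\Lambda_X$, it sends $[N_Y]$ to the section
$x\mapsto[F_x(Y)]$, and these sections are linearly independent. If
$\Lambda_Y\subsetneq\Lambda_X$, then $\Lambda_Y$ misses $\cO_X$ by proposition \ref{action}
(2), and $[N_Y]$ restricts to zero.

By theorem \ref{longest}, the class $w_0[N_X]-(-1)^d[N_{X^\vee}]$ restricts to zero. So it is
a combination of classes of the second kind. We conclude with \eqref{cc} and the equality
$\nu-d=\dim\Lambda_X$.
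\end{proof}

\section{Examples beyond the suitable case}\label{sec-examples}

\subsection{Subvarieties of Grassmannians}

Let $\dim V=n$. The flag variety opposite to the Grassmannian $\Gr(r,V)$ is $\Gr(n-r,V)$. A
covector at $U\in\Gr(r,V)$ is an endomorphism $x$ of $V$ with $\im x\subset U\subset\ker x$.

\begin{prop}\label{grass}
Let $X\in\Sub(\Gr(r,V))$, and let $k$ be the maximal rank of its conormal vectors. Then
$X^\vee$ is the closure of
\[
\{U'\in\Gr(n-r,V):\ \im x\subset U'\subset\ker x\text{ for some }x\in\Lambda_X
\text{ of rank }k\}.
\]
\end{prop}

The suitable case is $k=\min(r,n-r)$.

\begin{proof}
The set $\Lambda_X^\circ$ consists of the elements of $\Lambda_X$ of rank $k$. For such an
$x$, proposition \ref{action} (2) shows that $F_x(X^\vee)$ is a non-empty union of components
of $\{U':\im x\subset U'\subset\ker x\}$. This variety is a Grassmannian, hence irreducible.
\end{proof}

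\begin{exem}
Let $V$ be symplectic, let $r<n/2$ be odd, and let $X$ be the variety of isotropic subspaces of
dimension $r$. The conormal vectors at $U$ are the skew maps $V/U^\perp=U^*\to U$. So $k=r-1$,
and $X$ is unsuitable, as observed in \cite{Ch}. The image of a conormal vector of rank $k$ is a
hyperplane $U_0\subset U$, and its kernel is $U_0^\perp$. If $U_0\subset U'\subset U_0^\perp$,
then $U'^\perp$ lies in $U_0^\perp$ and contains $U_0$ as a hyperplane, so it is isotropic.
Conversely $U'=U^\perp$ occurs. Thus $X^\vee$ is the co-isotropic Grassmannian, as it is for even
$r$.
\end{exem}

\subsection{Schubert varieties}

By equivariance, the dual of any Schubert variety is a Schubert variety. In Grassmannians it is
given by the bracket involution of Lascoux and Sch\"utzenberger \cite{LS}.

Let $(e_i)$ be a basis of $V$, and $B$ the group of upper triangular matrices. For
$l\subset\{1,\dots,n\}$, let $U_l$ be the span of the $e_i$ with $i\in l$, and put
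$C_l=\overline{B\cdot U_l}$. Write an opening bracket at each position in $l$ and a closing bracket
at the other positions, and match the brackets as usual. The unmatched ones consist of $a$ closing
brackets followed by $b$ opening ones. Replace them by $b$ closing brackets followed by $a$ opening
ones, and let $l^\vee$ be the resulting subset.

\begin{prop}
For every $l$, we have $C_l^\vee=C_{l^\vee}$.
\end{prop}

For $b=0$ this is the rule of \cite{Ch}, whose list $l^*$ is the complement of $l^\vee$.

\begin{proof}
The conormal space of $C_l$ at $U_l$ is spanned by the elementary matrices $E_{ij}$ with $i\in l$,
$j\notin l$ and $i<j$. Let $k$ be the number of matched pairs. Cut the word just after the last
unmatched closing bracket, or at the start if there is none. For each of these $E_{ij}$, either $i$
is an opening bracket before the cut, or $j$ is a closing bracket after it. There are $k$ such
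brackets in all, so every conormal vector has rank at most $k$.

The sum $x$ of the $E_{ij}$ over the matched pairs has rank $k$, and
$\im x\subset U_{l^\vee}\subset\ker x$. By proposition \ref{grass} and $B$-stability,
$C_{l^\vee}\subset C_l^\vee$. As $l$ runs over the subsets with $r$ elements, each side runs once
over the Schubert varieties of $\Gr(n-r,V)$. Summing dimensions shows that all these inclusions are
equalities.
\end{proof}

\subsection{A Springer map of degree two}

Let $V$ be symplectic, of dimension at least $4$, and regard $\PP V$ as a flag variety of $Sp(V)$.
Its Springer map has degree two, so it does not allow duality in the sense of \cite{Ch}.

Two points are opposite if and only if they are not orthogonal. Hence the Radon transform is the
same as for $SL(V)$, once $\PP V^*$ is identified with $\PP V$ by the symplectic form. Let
$X\neq\PP V$ be a subvariety. By theorem \ref{radon} for $SL(V)$, only $X^*$ and $\PP V$ can occur
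in $\cR(\Eu_X)$. By the same theorem for $Sp(V)$, the dual $X^\vee$ occurs, and it is not $\PP V$
because $\Lambda_X\neq0$. So $X^\vee$ is the classical dual variety $X^*$.

\end{document}
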